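\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{Existence for a cell motility equation in all regimes\\ under an optimal condition on the initial curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the area preserving motion $V=\kappa+\Phi(V)-\lambda(t)$ of a closed plane curve, which models the membrane of a crawling cell. Short time existence was known when the initial curve is a Lipschitz graph and $\|\Phi'\|_{L^\infty}<1$. We remove the bound on $\|\Phi'\|_{L^\infty}$ and enlarge the class of initial data. An embedded solution with continuous curvature exists for every bounded Lipschitz $\Phi$ and every Jordan curve on which points at distance $d$ are joined by an arc of diameter $o(\sqrt d)$. This covers the whole supercritical regime, and all quasicircles. The condition on the curve is optimal: for every $\Phi$, existence fails if $o(\sqrt d)$ is replaced by $O(\sqrt d)$, even for curves of finite length. Finally, we prove uniqueness for all Lipschitz graphs when $\esssup\Phi'<1$, and non-uniqueness for some smooth curves when $\esssup\Phi'>1$.
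\end{abstract}

\section{Introduction}

\subsection{Sharp interface model of cell motility}
Berlyand, Potomkin and Rybalko \cite{BPR} studied a simplified version of the phase field model of \cite{ZSA}. They showed formally that, as the width of the interface tends to zero, the cell boundary $\Gamma(t)\subset\R^2$ moves by
\begin{equation}\label{main}
V=\kappa+\Phi(V)-\lambda(t),\qquad
\lambda(t)=\frac1{L(t)}\int_{\Gamma(t)}\bigl(\kappa+\Phi(V)\bigr)\,ds .
\end{equation}
Here $V$ is the inward normal velocity, $\kappa$ is the curvature, $s$ is arc length, and $L(t)=|\Gamma(t)|$ is the length. The multiplier $\lambda$ keeps the enclosed area constant.

In the model $\Phi=\beta\Phi_0$, where $\beta\ge0$ and $\Phi_0$ is a fixed smooth function, bounded together with its derivative. The function $V-\Phi(V)$ is monotone exactly when $\beta\le\beta_{cr}:=1/\sup\Phi_0'$. The regimes $\beta<\beta_{cr}$ and $\beta>\beta_{cr}$ are called subcritical and supercritical. In the latter, \eqref{main} cannot be uniquely solved for $V$ and is not parabolic.

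\subsection{Biological background}
The curvature in \eqref{main} represents surface tension. The term $\Phi(V)$ represents protrusion by actin polymerization, with strength $\beta$. Persistent crawling corresponds to traveling waves. These do not exist in the subcritical regime \cite{MBRZ}, but they do exist for suitable asymmetric $\Phi$ in the supercritical one \cite{MZ}. It is therefore important to solve \eqref{main} for large $\beta$. Since real cell boundaries are irregular, one also wants to know how rough the initial curve may be.

\subsection{Overview of results and techniques}
The closest earlier work is that of Mizuhara, Berlyand, Rybalko and Zhang \cite[Theorem 1]{MBRZ}. They proved short time existence of $H^2$ curves solving \eqref{main} when $\Phi$ is bounded, $\|\Phi'\|_{L^\infty}<1$, and the initial curve is of class $W^{1,\infty}$. In their proof this means a Lipschitz normal graph over a smooth curve, which we call a \emph{Lipschitz graph}. Mizuhara and Zhang \cite{MZ} proved uniqueness when, in addition, $\Phi$ and the initial curve are of class $W^{3,\infty}$.

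For the curve shortening flow $V=\kappa$, Lipschitz data were treated in \cite{EH}, and Lauer \cite{La1,La2} showed that the flow can start from any Jordan curve. The area constraint changes the situation, because embedded curves can develop self-intersections even when $\Phi\equiv0$; see \cite{MS,Di}.

Our main result, Theorem \ref{thm1}, gives existence for every bounded Lipschitz $\Phi$, hence for every $\beta$. It allows initial curves of infinite length that are nowhere graphs. The proof has two parts.

First, we solve the equation with $V-\Phi(V)$ replaced by a monotone function. The geometric estimates use only the boundedness of $V-\kappa$. We bound the length at positive times by a weighted length inequality, in the spirit of \cite{Br}, on individual arcs. For $V=\kappa$ a length bound of this kind is due to Lauer \cite{La1}, whose proof counts intersections. Self-intersections are excluded by a maximum principle for a function of three points of the curve, modeled on Huisken's two-point method \cite{Hu2}. We then adapt the chord-arc comparison of Andrews and Bryan \cite{AB} to obtain a $C^{1,1/2}$ bound. Energy estimates, which need no strict monotonicity, give continuity of the curvature.

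Second, we recover the original equation by convex integration. Starting from a monotone modification is a known strategy for forward-backward diffusion equations \cite{Zh,KY}, whose non-uniqueness goes back to \cite{Ho}. The $L^2$ argument for convergence follows \cite{DS}. Our perturbations are area preserving diffeomorphisms that oscillate rapidly in time. They change the velocity while hardly changing the curvature.

In Section \ref{sec:non} we show that our condition on the initial curve is optimal (Theorem \ref{thm2}). In Section \ref{sec:uni} we prove uniqueness under the hypotheses of the existence theorem of \cite{MBRZ}, and show that it fails throughout the supercritical regime (Theorem \ref{thm3}).

\section{Existence of solutions to the evolution equation (\ref{main})}\label{sec:ex}

Let $I=\R/\Z$. A \emph{regular family} is a locally Lipschitz map $\gamma\colon I\times(0,T]\to\R^2$ such that $\gamma_\sigma$ and $\gamma_{\sigma\sigma}$ are continuous in $(\sigma,t)$ and each $\gamma(\cdot,t)$ is a positively oriented $C^2$ embedding. We write $\Gamma(t)=\gamma(I,t)$, denote the unit tangent and inward normal by $\tau$ and $\nu$, and set $V=\gamma_t\cdot\nu$.

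A \emph{solution with initial curve} $\Gamma_0$ is a regular family that satisfies \eqref{main} almost everywhere and such that $\Gamma(t)\to\Gamma_0$ as $t\to0$. Convergence of curves always means uniform convergence of suitable parametrizations. Two solutions are identified if they consist of the same curves $\Gamma(t)$.

For a Jordan curve $\Gamma$, let $\omega_\Gamma(d)$ be the least number such that any two points of $\Gamma$ at distance at most $d$ are joined by an arc of $\Gamma$ of diameter at most $\omega_\Gamma(d)$.

\begin{theorem}\label{thm1}
Let $\Phi$ be any bounded Lipschitz function, and let $\Gamma_0$ be a Jordan curve with
\begin{equation}\label{turn}
\omega_{\Gamma_0}(d)=o(\sqrt d)\qquad\text{as }d\to0 .
\end{equation}
Then for some $T>0$ equation \eqref{main} has a solution on $(0,T]$ with initial curve $\Gamma_0$. If $v-\Phi(v)$ is strictly increasing, then $V$ is continuous as well.
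\end{theorem}

\begin{remark}
Quasicircles are the curves with $\omega_\Gamma(d)\le Cd$. They include all Lipschitz graphs, all chord-arc curves and the von Koch snowflake. Condition \eqref{turn} also allows cusps $|y|=x^a$ with $1<a<2$.
\end{remark}

\begin{remark}
At almost every point, the velocity of our solution lies on a non-decreasing branch of $v-\Phi(v)$: it satisfies $\Phi'(V)\le1$ whenever $\Phi$ is differentiable at $V$. This follows from the definition of the set $K$ in Step 5. We do not claim that these solutions are limits of the phase field model.
\end{remark}

\noindent\emph{Proof of Theorem \ref{thm1}.} There are five steps. Step 1 sets up a monotone equation and its regularization. Step 2 contains the geometric estimates and Step 3 the energy estimates. In Step 4 we solve the monotone equation, and in Step 5 we return to \eqref{main}.

\medskip
\noindent\textbf{Step 1.} \emph{A monotone equation and its regularization.}

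Let $G(v)=v-\Phi(v)$. Equation \eqref{main} is equivalent to the case $g=G$ of
\begin{equation}\label{geq}
g(V)=\kappa-\lambda(t),\qquad \int_{\Gamma(t)}V\,ds=0,
\end{equation}
where $\lambda$ is now an unknown. All functions $g$ that we use satisfy
\begin{equation}\label{gclose}
|g(v)-v|\le\|\Phi\|_\infty .
\end{equation}
Fix a closed disc of radius $R_0$ inside $\Gamma_0$, and put $\Lambda=R_0^{-1}+2\|\Phi\|_\infty$. Under \eqref{geq} the enclosed area $A$ is constant and $L\lambda=2\pi+\int(V-g(V))\,ds$. If $A\ge\pi R_0^2$, the isoperimetric inequality therefore gives $|\lambda|\le\Lambda$ and
\begin{equation}\label{force}
|V-\kappa|\le\Lambda,\qquad A\ge\pi/\Lambda^2,\qquad L\ge2\pi/\Lambda .
\end{equation}

Introduce the envelopes
\[
G^+(v)=\max_{w\le v}G(w),\qquad G^-(v)=\min_{w\ge v}G(w),\qquad O=\{v:G^-(v)<G^+(v)\}.
\]
The functions $G^\pm$ are non-decreasing and Lipschitz, they satisfy \eqref{gclose}, and $G^-\le G\le G^+$. With $\vartheta(v)=\frac12+\frac1\pi\arctan v$, we fix from now on
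\begin{equation}\label{gdef}
g=(1-\vartheta)G^-+\vartheta G^+ .
\end{equation}
This function is Lipschitz, satisfies \eqref{gclose}, and has $g'\ge\vartheta'(G^+-G^-)$ almost everywhere. Thus $g$ is non-decreasing, and it is strictly increasing on each component of $O$. Moreover $G^-<g<G^+$ on $O$, and $g=G$ outside $O$.

Let $g_n(v)=(1-\frac1n)(g*\varrho_n)(v)+\frac vn$, where $\varrho_n$ are even mollifiers. The functions $g_n$ are smooth, satisfy \eqref{gclose} and $\frac1n\le g_n'\le C$, and converge uniformly to $g$. We next approximate the initial curve.

\begin{lemma}\label{lem:approx}
There are smooth embedded curves $\Gamma_0^n\to\Gamma_0$ such that $\omega_{\Gamma_0^n}(d)\le\omega_{\Gamma_0}(Cd)+Cd$ for all $d>0$, with an absolute constant $C$.
\end{lemma}

\begin{proof}
Let $\gamma_0$ be a $1$-periodic, positively oriented parametrization of $\Gamma_0$. For $m>0$ put
\[
\delta_m=\sup\{\dist(\sigma-\sigma',\Z):|\gamma_0(\sigma)-\gamma_0(\sigma')|\le5m\}.
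\]
Then $\delta_m\to0$ as $m\to0$, and we assume $\delta_m<1/20$. Consider non-decreasing sequences $(\sigma_i)_{i\in\Z}$ and points $v_i\in m\Z^2$ such that, for some $N$,
\[
\sigma_{i+N}=\sigma_i+1,\quad v_{i+N}=v_i,\quad \sigma_{i+1}-\sigma_i\le\tfrac1{10},\quad |v_{i+1}-v_i|\le m,\quad |v_i-\gamma_0(\sigma_i)|\le2m .
\]
Such sequences exist: round down the coordinates of $\gamma_0$ on a fine partition, and split each diagonal step in two. Choose one with $N$ minimal. Note that $N\ge10$ and $\sigma_{i+1}-\sigma_i\le\delta_m$.

Suppose $v_i=v_j$ with $i<j<i+N$. Then one of $\sigma_j-\sigma_i$ and $\sigma_{i+N}-\sigma_j$ is at most $\delta_m$, say the first. Deleting the indices $i+1,\dots,j$ modulo $N$ contradicts minimality. So the $v_i$ form a simple lattice polygon. Round its corners within distance $m/10$ of the vertices, using one fixed smooth profile scaled by $m$. The resulting curves converge to $\Gamma_0$ as $m\to0$.

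Take two points of such a curve at distance $d$. If $d<m/2$, they come from the same edge or adjacent edges, and are joined by an arc of length at most $Cd$. If $d\ge m/2$, let $i$ and $j$ be the indices of their edges. Then $|\gamma_0(\sigma_i)-\gamma_0(\sigma_j)|\le Cd$. Each of the two arcs between our points lies within $Cm$ of the corresponding arc of $\Gamma_0$, and the estimate follows.
\end{proof}

To write \eqref{geq} as a PDE, take a smooth embedded reference curve $\tilde\gamma$ with inward normal $\tilde\nu$ and curvature $\tilde\kappa$. In its tubular neighborhood use the coordinates
\[
Y(\sigma,u)=\tilde\gamma(\sigma)+h\tilde\nu(\sigma),\qquad u=|\tilde\gamma_\sigma|\,(h-\tilde\kappa h^2/2),
\]
which have Jacobian $1$. Let $S(\sigma,u,p)=|Y_\sigma+pY_u|$, so that $S_{pp}=S^{-3}$. On the graph of $u(\sigma,t)$, with $p=u_\sigma$, we have
\begin{equation}\label{graph}
ds=S\,d\sigma,\qquad V=\frac{u_t}S,\qquad \kappa=\frac{d}{d\sigma}S_p-S_u=\frac{u_{\sigma\sigma}}{S^3}+B(\sigma,u,u_\sigma)
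\end{equation}
with a smooth function $B$. The area constraint becomes $\int_Iu_t\,d\sigma=0$.

\begin{proposition}\label{prop:local}
Equation \eqref{geq} with $g_n$ in place of $g$ has a smooth embedded solution starting from $\Gamma_0^n$ on some interval $[0,T')$. If $\gamma,\gamma_\sigma,\gamma_{\sigma\sigma}$ and $\lambda$ are H\"older continuous up to $t=T'$, and $\gamma(\cdot,T')$ is an embedding, then the solution extends smoothly beyond $T'$.
\end{proposition}

\begin{proof}
We use the standard linearization argument, cf.\ \cite[Chapter 8]{Lu}, with $\Gamma_0^n$ as the reference curve. By the implicit function theorem, the condition $\int g_n^{-1}(\kappa-\lambda)\,ds=0$ determines $\lambda=\lambda[u]$ as a smooth function of $u\in C^2(I)$. We must solve
\[
u_t=\mathcal F[u]:=S\,g_n^{-1}(\kappa-\lambda[u]),\qquad u(\cdot,0)=0.
\]
After integration by parts in the non-local term,
\[
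\mathcal F'[0]w=a_2w_{\sigma\sigma}+a_1w_\sigma+a_0w+a_3\int_Ia_4w\,d\sigma,
\]
where the $a_i(\sigma)$ are smooth and $a_2>0$. By Schauder theory \cite[Chapter IV]{LSU}, $\partial_t-\mathcal F'[0]$ maps $\{w\in C^{2+\alpha,1+\alpha/2}(I\times[0,T']):w(\cdot,0)=0\}$ isomorphically onto $C^{\alpha,\alpha/2}$. Its inverse is bounded uniformly for $T'\le1$. On a bounded subset of the first space we have $\sup_t\|u\|_{C^2}=O(T'^{\alpha/2})$. Hence the quadratic remainder $\mathcal F[u]-\mathcal F[0]-\mathcal F'[0]u$ has Lipschitz constant $O(T'^{\alpha/2})$ there. The contraction principle gives a solution for small $T'$.

Since $\lambda$ does not depend on $\sigma$, difference quotients of $u$ in $\sigma$ solve local linear parabolic equations with H\"older coefficients. Schauder estimates give $\partial_\sigma^ku\in C^{2+\alpha,1+\alpha/2}$ for all $k$, and the equation then gives smoothness in $t$. For the second assertion, write the curves as graphs over a smooth curve close to $\Gamma(T')$. The same estimates give smoothness up to $T'$, and we restart there.
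\end{proof}

\noindent\textbf{Step 2.} \emph{Geometric estimates.}

In this step $\gamma$ is any smooth family of embedded curves, starting at $t=0$, that satisfies \eqref{force}. We parametrize it so that $\gamma_t=V\nu$. Then $\partial_t\,ds=-\kappa V\,ds$, and $-\kappa V\le\Lambda^2/4$.

\begin{lemma}\label{lem:length}
Let $\Lambda\sqrt{t_1}\le1/8$.
\begin{enumerate}
\item[(a)] $\Gamma(t_1)$ lies within distance $2\sqrt{t_1}$ of $\Gamma(0)$.
\item[(b)] If $\Gamma(0)$ is a union of $N$ arcs, each contained in a disc of radius $\sqrt{t_1}/2$, then $L(t_1)\le5N\sqrt{t_1}$.
\item[(c)] The part of $\Gamma(t_1)$ in any closed disc of radius $R$ has length at most $2R\,L(t_1/2)/\sqrt{t_1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $x_0\in\Gamma(t_1)$ and $\rho(t)=\dist(x_0,\Gamma(t))$. At a nearest point, $1+\kappa\nu\cdot(\gamma-x_0)\ge0$. Thus $(\rho^2)'\ge-2-2\Lambda\rho\ge-3$ as long as $\rho\le1/(2\Lambda)$. Integrating backward from $t_1$ gives $\rho(0)^2\le3t_1$.

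(b) Let $J(t)$ be the evolution of one of the arcs, and let $x_0$ be the center of its disc. Let $H(z,t)$ be the solution of $H_t=H_{zz}$ with $H(z,0)=|z|$ given by the heat kernel. Then $|H_z|\le1$ and $H\ge2\sqrt{t/\pi}$. Also $H_z/z\ge H_{zz}$, because $H_z$ is concave for $z\ge0$ and vanishes at $0$. So both eigenvalues of the Hessian of $H(|x-x_0|,t)$ are at least $H_t$. It follows from \eqref{force} that
\[
q=H(|\gamma-x_0|,t)-\tfrac12\sqrt{t_1}-\Lambda t
\]
satisfies $q_t\le q_{ss}$ and $|q_s|\le1$. Moreover $q\le0$ on $J(0)$.

Let $\eta$ be smooth and convex, with $0\le\eta'\le1$ and $\eta=0$ on $(-\infty,0]$. Then $y=\int_{J(t)}\eta(q)\,ds$ satisfies $y(0)=0$ and
\[
\dot y\le\bigl[\eta'(q)q_s\bigr]_{\partial J}-\int_J\eta''(q)q_s^2\,ds+\frac{\Lambda^2}4y\le2+\frac{\Lambda^2}4y .
\]
Hence $y(t_1)\le2e^{1/256}t_1$. At time $t_1$ we have $q\ge(\frac2{\sqrt\pi}-\frac58)\sqrt{t_1}\ge\frac12\sqrt{t_1}$ everywhere. Letting $\eta(q)\to\max(q,0)$ gives $|J(t_1)|\le5\sqrt{t_1}$.

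(c) Let $\phi=(4\pi(t_2-t))^{-1/2}\exp(-|x-x_0|^2/4(t_2-t))$, where $x_0$ is the center of the disc and $t_2=t_1+R^2$. Put $Q=\kappa-\nu\cdot\nabla\log\phi$. Huisken's monotonicity computation \cite{Hu1} gives
\[
\frac d{dt}\int\phi\,ds=-\int\bigl(Q^2+(V-\kappa)Q\bigr)\phi\,ds\le\frac{\Lambda^2}4\int\phi\,ds .
\]
At time $t_1/2$ we have $\phi\le(2\pi t_1)^{-1/2}$. At time $t_1$ we have $\phi\ge e^{-1/4}(4\pi R^2)^{-1/2}$ in the disc. Integrating between these times proves (c).
\end{proof}

For distinct $p,q\in I$ let $d=|\gamma(q)-\gamma(p)|$, and let $\ell$ be the length of the shorter arc between $p$ and $q$. Define
\[
D=\min_J\max_{b\in J}|\gamma(b)-\gamma(p)|,
\]
where $J$ runs over the two arcs between $p$ and $q$. We write $k=\kappa\nu$ and $w=(\gamma(q)-\gamma(p))/d$. In the next two proofs the subscripts $p,q,b$ indicate where a vector is evaluated. The following lemma explains the exponent in \eqref{turn}.

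\begin{lemma}\label{lem:three}
Let $0<r\le1/(100\Lambda)$, $T=r^2/100$ and $\bar D=\min(D,r)$. If $d\ge9\Lambda\bar D^2$ for all pairs at $t=0$, then for all pairs and all $t\le T$ at which $\gamma$ is defined,
\begin{equation}\label{three}
d\ge\Lambda\bar D^2+\tfrac14\Lambda^2t\,\bar D .
\end{equation}
\end{lemma}

\begin{proof}
Choose a smooth, concave, non-decreasing $\chi$ with $\chi(D)=D$ for $D\le r/2$, $\chi$ constant for $D\ge r$, and $\chi''\ge-4/r$. Then $\bar D/2\le\chi(D)\le\bar D$. Put
\[
F(D,t)=\Bigl(1-\frac t{2T}\Bigr)\bigl(8\Lambda\chi(D)^2+\Lambda^2t\,\chi(D)\bigr).
\]
With primes denoting derivatives in $D$, we have for $t\le T$
\begin{equation}\label{Fprop}
0\le F'\le\tfrac12,\qquad F\le D/2,\qquad DF'\le2F .
\end{equation}
It suffices to prove $d>F(D,t)$. This holds at $t=0$. It also holds near the diagonal, uniformly on compact time intervals, because there $d>\ell/2\ge D/2$. If it fails, there is thus a first time $t>0$ and a pair $p\ne q$ with $d=F(D,t)$.

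Since $A>\pi r^2$, one of the two arcs between $p$ and $q$ leaves the closed disc of radius $r$ about $\gamma(p)$. On the other arc choose $b$ farthest from $\gamma(p)$. Because $F$ is constant for $D\ge r$, we may from now on let $D$ denote $|\gamma(b)-\gamma(p)|$. Since $d\le D/2$, the point $b$ is interior to its arc. The smooth function $Z(p,b,q,t)=d-F(D,t)$ vanishes at our point, and is non-negative at nearby points at the same or earlier times.

Let $e=(\gamma(b)-\gamma(p))/D$. The first order conditions are
\[
w\cdot\tau_q=0,\qquad e\cdot\tau_b=0,\qquad w\cdot\tau_p=F'\,e\cdot\tau_p .
\]
In particular $|\tau_p\cdot\tau_q|\ge1-F'^2$. Move $p$ and $q$ simultaneously with unit speed, in the directions for which their velocities have positive scalar product. Along this variation the second derivative of $d$ is at most $w\cdot(k_q-k_p)+F'^4/d$. The second derivative of $F(D,t)$ is at least $-F'e\cdot k_p+\min(F'',0)$. Hence
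\[
w\cdot(k_q-k_p)+F'e\cdot k_p\ge\min(F'',0)-F'^4/d .
\]
The choice of $b$ gives $e\cdot k_b\le-1/D$. By \eqref{Fprop} and $d=F$ we have $F'^4/d\le F'/(2D)$. Therefore
\begin{align*}
0\ge Z_t&\ge w\cdot(k_q-k_p)-F'e\cdot(k_b-k_p)-2\Lambda(1+F')-F_t\\
&\ge\frac{F'}{2D}+\min(F'',0)-3\Lambda-F_t .
\end{align*}
If $D\le r/2$, then $F'/(2D)\ge4\Lambda$, $F''\ge0$ and $F_t\le\Lambda/100$. If $D>r/2$, then $F''\ge-65\Lambda$ and $F_t\le-99\Lambda$. In both cases the last line is positive, a contradiction.
\end{proof}

\begin{lemma}\label{lem:holder}
Suppose that $d\ge\theta\ell$ for all pairs and all $t\ge t_0$, where $0<\theta<1$. Then for $t>t_0$
\[
W:=\frac1d-\frac1\ell\le\max\Bigl\{\frac{4\Lambda}{\theta^4},\ \frac1{2\theta^2\sqrt{t-t_0}}\Bigr\}.
\]
\end{lemma}

\begin{proof}
The function $W$ extends continuously by zero to the diagonal. By comparison with an ODE, it suffices to show that $W_t\le-2\theta^4W^3$ at any spatial maximum where $W\ge4\Lambda/\theta^4$.

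At such a maximum put $\mu=d/\ell\in[\theta,1)$. Then $1-\mu=\mu W\ell$, so $\ell\le1/(\theta W)<L/2$. Order the points so that the shorter arc runs from $p$ to $q$. With $W$ frozen at its maximal value, all pairs satisfy $d\ge F(\ell):=\ell/(1+W\ell)$, with equality at our pair. There
\[
F'=\mu^2,\qquad F''=-2\mu^2(1-\mu)/\ell .
\]
The first order conditions give $w\cdot\tau_p=w\cdot\tau_q=\mu^2=:\cos\alpha$, with $0<\alpha<\pi/2$. So either $\tau_p+\tau_q$ is parallel to $w$, or $\tau_p=\tau_q$. Move $p$ and $q$ in opposite directions along the curve in the first case, and in the same direction in the second. In both cases the second variation gives $w\cdot(k_q-k_p)\ge4F''$.

By Rolle's theorem the arc has a tangent equal to $\pm w$. Hence $\Theta:=\int_p^q|\kappa|\,ds\ge2\alpha$, and
\begin{equation}\label{Theta}
\Theta^2\ge8(1-\cos\alpha)=8(1-\mu)(1+\mu).
\end{equation}
Since $|w\cdot\nu|=\sin\alpha$ at both ends, \eqref{force} gives $d_t\ge4F''-\Lambda\Theta$. It also gives $\ell_t\le-\Theta^2/\ell+\Lambda\Theta$. Using \eqref{Theta} we obtain
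\[
\ell^2W_t=-\frac{d_t}{\mu^2}+\ell_t\le\frac{8(1-\mu)-\Theta^2}\ell+\frac{2\Lambda\Theta}{\theta^2}\le-\frac{\theta\,\Theta^2}{2\ell}+\frac{2\Lambda\Theta}{\theta^2}.
\]
Finally, $(\Theta/\ell)^2\ge8\mu W/\ell\ge8\theta^2W^2$, and in particular $\Theta/\ell\ge8\Lambda/\theta^3$. Thus $W_t\le-\theta\,\Theta^2/(4\ell^3)\le-2\theta^4W^3$.
\end{proof}

\noindent\textbf{Step 3.} \emph{Regularized equation: a priori estimates and a common interval of existence.}

We may assume that all $\Gamma_0^n$ enclose the disc fixed in Step 1, so that the solutions of Proposition \ref{prop:local} satisfy \eqref{force}. By \eqref{turn} and Lemma \ref{lem:approx}, there is $d_0>0$ such that $9\Lambda\,\omega_{\Gamma^n_0}(d)^2\le d$ for all $d\le d_0$ and all $n$. Choose $r\le1/(100\Lambda)$ with $9\Lambda r^2\le d_0$. Then Lemma \ref{lem:three} applies for every $n$, with $T=r^2/100$. Let $T_n$ be the smaller of $T$ and the maximal time of existence of the $n$-th smooth embedded solution.

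\begin{lemma}\label{lem:energy}
For each $\delta>0$ there is a constant $C$, independent of $n$, such that on $[\delta,T_n)$
\[
L+\frac\ell d+\|\kappa\|_{L^\infty}+\|\kappa_s\|_{L^2}\le C,\qquad
\int_\delta^{T_n}\bigl(\dot\lambda^2+\|\kappa_t\|_{L^2}^2\bigr)\,dt\le C .
\]
\end{lemma}

\begin{proof}
The curves $\Gamma_0^n$ have equicontinuous parametrizations. So Lemma \ref{lem:length}(b) bounds $L$ for $t\ge\delta/16$. For $t\ge\delta/8$, Lemma \ref{lem:length}(c) then gives $\ell\le C\bar D$, and \eqref{three} gives $\ell\le Cd$. From now on let $t\ge\delta/4$. By Lemma \ref{lem:holder}, on every arc of length $\ell\le L/2$,
\[
\int|\tau-w|^2ds=2(\ell-d)\le C\ell^2 .
\]
By Campanato's criterion, $\tau$ is bounded in $C^{1/2}$ as a function of $s$. Hence every sufficiently short arc of length $h$ satisfies $|\int\kappa\,ds|\le Ch^{1/2}$, and so contains a point where $|V|\le Ch^{-1/2}$. Put
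\[
E=1+\int V_s^2\,ds,\qquad m=1+\|V\|_{L^\infty}+\|\kappa\|_{L^\infty}.
\]
Then $m\le C(h^{-1/2}+h^{1/2}E^{1/2})$. Taking $h=cE^{-1/2}$ gives
\begin{equation}\label{mE}
m^4\le CE .
\end{equation}

We use the identities
\begin{equation}\label{ident}
\kappa_t=V_{ss}+\kappa^2V=g_n'(V)V_t+\dot\lambda,\qquad (V_s)_t=(V_t)_s+\kappa VV_s,\qquad \int V_t\,ds=\int\kappa V^2ds,
\end{equation}
the last of which follows from $\int V\,ds=0$. We also use the following fact. Suppose that $y\ge1$, $z\ge0$, $\dot y+z\le Cy^2$ and $\int y\,dt\le C$. Then, after any fixed waiting time, $y$ and $\int z\,dt$ are bounded. Indeed, $(\log y)^{\displaystyle\cdot}\le Cy$ gives $y(t)\le Cy(t')$ for $t'<t$, and one averages over $t'$.

Since $\dot L=-\int\kappa V\,ds\le-\frac12\int\kappa^2ds+\frac12\Lambda^2L$, we have $\iint\kappa^2\,ds\,dt\le C$. Let
\[
Q(v)=\int_0^vz\,g_n'(z)\,dz,\qquad y=1+\int Q(V)\,ds .
\]
By \eqref{gclose}, $0\le Q(v)=v^2/2+O(|v|)$. So $y$ is comparable to $1+\int\kappa^2ds$, and $\int y\,dt\le C$. From \eqref{ident}, $\int V\,ds=0$ and \eqref{mE},
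\[
\dot y=-\int V_s^2\,ds+\int\bigl(\kappa^2V^2-\kappa VQ(V)\bigr)ds\le1-E+Cm^2y\le-\frac E2+Cy^2 .
\]
Thus for $t\ge\delta/2$ we have $\int(\kappa^2+V^2)\,ds\le C$ and $\int E\,dt\le C$.

Next put $P=\int g_n'(V)V_t^2\,ds$. Integrating the first identity in \eqref{ident} gives $L\dot\lambda=\int(\kappa^2V-g_n'(V)V_t)\,ds$. Since $0\le g_n'\le C$, it follows that
\begin{equation}\label{lamdot}
|\dot\lambda|+\|\kappa_t\|_{L^2}\le C(m+\sqrt P).
\end{equation}
By \eqref{ident} and integration by parts,
\begin{align*}
\frac12\frac d{dt}\int(V_s^2-\kappa^2V^2)\,ds
&=-P-\int(\dot\lambda+\kappa_t)\kappa V^2ds+\frac12\int(\kappa^3V^3+\kappa VV_s^2)\,ds\\
&\le-P+Cm^2(m+\sqrt P)+Cm^4+m^2E\le-\frac P2+CE^2 .
\end{align*}
Since $\int\kappa^2V^2ds\le CE^{1/2}$, the quantity $C_0+\int(V_s^2-\kappa^2V^2)\,ds$ is comparable to $E$ for a large constant $C_0$. Hence $E\le C$ and $\int P\,dt\le C$ for $t\ge\delta$. The lemma follows from \eqref{mE}, \eqref{lamdot} and $\kappa_s=g_n'(V)V_s$.
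\end{proof}

Now reparametrize so that $|\gamma_\sigma|=L(t)$, letting the point $\sigma=0$ move normally. The tangential velocity has $s$-derivative $\kappa V+\dot L/L$, so it is bounded for $t\ge\delta$. Thus $\gamma$ is Lipschitz there. Also $\kappa$ is bounded in $L^\infty_tH^1_\sigma\cap H^1_tL^2_\sigma$, and so is H\"older continuous in $(\sigma,t)$. Interpolation gives the same for $\gamma_\sigma$, and then for $\gamma_{\sigma\sigma}=L^2\kappa\nu$. The multiplier $\lambda$ is bounded in $C^{1/2}$, and $\ell\le Cd$ keeps the curves uniformly embedded. None of these bounds depends on $n$. By Proposition \ref{prop:local}, all the regularized solutions exist on $[0,T]$.

\medskip
\noindent\textbf{Step 4.} \emph{Limit as $n\to\infty$ and the initial condition.}

Along a subsequence, the regularized solutions and their first two $\sigma$-derivatives converge locally uniformly on $I\times(0,T]$. The limit is a regular family $\gamma$. Also $\lambda_n\to\lambda$ locally uniformly, and $V_n\to V$ weakly star in $L^\infty_{loc}$. Since $g(V_n)\to\kappa-\lambda$, the distance from $V_n$ to the set $g^{-1}(\kappa-\lambda)$ tends to zero pointwise. This set is a compact interval, so it contains $V$ almost everywhere. Thus $\gamma$ solves \eqref{geq} with the function \eqref{gdef}.

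The limit curves satisfy \eqref{three}. By Lemma \ref{lem:length}(a), they lie within $2\sqrt t$ of $\Gamma_0$ and wind once around the center of the fixed disc. By Tietze's theorem, $\gamma_0^{-1}\colon\Gamma_0\to I$ has a continuous extension $\Pi$ to a compact neighborhood of $\Gamma_0$. Put $h=\Pi\circ\gamma(\cdot,t)$. Then $\|\gamma(\cdot,t)-\gamma_0\circ h\|_\infty=o(1)$ as $t\to0$. In particular $h$ has degree one, and we lift it to $\R$.

Suppose that $p<p'<p+1$ and $h(p')<h(p)$. Then $h(q)=h(p)$ for some $q\in(p',p+1)$, so $|\gamma(q,t)-\gamma(p,t)|=o(1)$. By \eqref{three}, one of the arcs $[p,q]$ and $[q,p+1]$ has image of diameter $o(1)$. On that arc the oscillation of $h$ is $o(1)$. It must be $[p,q]$, because $h(p+1)=h(q)+1$. Hence $h(p')\ge h(p)-o(1)$, uniformly in $p<p'$. So $h$ is within $o(1)$ of the non-decreasing function $\sigma\mapsto\max_{p\le\sigma}h(p)$, and therefore of a homeomorphism of $I$. This proves $\Gamma(t)\to\Gamma_0$.

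If $G$ is non-decreasing, then $g=G$ and the proof is complete. If $G$ is strictly increasing, then $V=G^{-1}(\kappa-\lambda)$ is continuous.

\medskip
\noindent\textbf{Step 5.} \emph{Passing from $g$ to $G$.}

Denote the family of Step 4 by $\gamma^0$, and keep its multiplier $\lambda$ fixed. Define
\[
U=\{(v,z):G^-(v)<z<G^+(v)\},\qquad K=\{(v,G(v)):G(v)=G^+(v)\text{ or }G(v)=G^-(v)\}.
\]
The set $U$ is open, $K$ is closed, and they are disjoint. On $U$ we have $|z-v|\le\|\Phi\|_\infty$.

A non-empty section $\{v:(v,z)\in U\}$ is an interval $(v_-,v_+)$, and both points $(v_\pm,z)$ belong to $K$. Indeed, $G^+(v_-)=z$ and $G^+>z$ to the right of $v_-$. So $G>z$ at points arbitrarily close to $v_-$, which forces $G(v_-)=z$. The argument for $v_+$ is symmetric. Consequently $\dist(\cdot,K)$ is bounded on $U$, and
\begin{equation}\label{room}
(v,z)\in U,\quad|v'-v|<\dist((v,z),K)\quad\Longrightarrow\quad(v',z)\in U .
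\end{equation}

By Step 1, the set $g(O)$ is open, $g^{-1}(g(O))=O$, and $g$ is a homeomorphism of $O$ onto $g(O)$. So
\[
\Omega=\{(\sigma,t)\in I\times(0,T):\kappa^0-\lambda\in g(O)\}
\]
is open. On $\Omega$ the velocity $V^0$ is continuous and $(V^0,\kappa^0-\lambda)\in U$. Almost everywhere outside $\Omega$ we have $V^0\notin O$, and hence $(V^0,\kappa^0-\lambda)\in K$. If $\Omega$ is empty, then $\gamma^0$ solves \eqref{main}. Assume it is not.

Call a regular family \emph{admissible} if it encloses the same area as $\gamma^0$, coincides with $\gamma^0$ outside a compact subset of $\Omega$, and has $V$ continuous and $(V,\kappa-\lambda)\in U$ on $\Omega$. Its \emph{defect} is the positive, bounded, continuous function $\rho=\dist((V,\kappa-\lambda),K)$ on $\Omega$. In this step $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\Omega,d\sigma\,dt)$.

\begin{lemma}\label{lem:osc}
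Let $\gamma$ be admissible and let $\eta>0$. For all small $\ve>0$ there are admissible families $\gamma^\ve$, equal to $\gamma$ outside a fixed compact subset of $\Omega$, such that
\[
|\gamma^\ve_t\cdot\tau^\ve-\gamma_t\cdot\tau|\le\eta,\qquad\|V^\ve-V\|\ge c\|\rho\|,
\]
with an absolute constant $c>0$. As $\ve\to0$, we have $\sup_t\|\gamma^\ve-\gamma\|_{C^2(I)}\to0$ and $V^\ve-V\rightharpoonup0$ in $L^2(\Omega)$.
\end{lemma}

\begin{proof}
Let $\eta'>0$ be small. Choose finitely many disjoint closed rectangles $Q_j\subset\Omega$ that carry at least half of $\|\rho\|^2$. Take them so small that $\rho_j\le\rho\le2\rho_j$ and $|\tau-e_j|<\eta'$ on $Q_j$, for constants $\rho_j$ and unit vectors $e_j$.

The images of the $Q_j$ under the embedding $(\sigma,t)\mapsto(\gamma(\sigma,t),t)$ are disjoint compact sets. Choose smooth cutoffs $0\le a_j(x,t)\le1$, equal to $1$ on these images, with disjoint compact supports in $\R^2\times(0,T)$. We may assume that the preimage $Q_j'$ of the $j$-th support is a compact subset of $\Omega$, on which $\rho\ge\rho_j/2$ and $|\tau-e_j|<\eta'$. Consider the divergence free field
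\[
\xi=\nabla_x^\perp\sum_j\frac{\rho_j}{8N}\,a_j\sin(Ne_j\cdot x)=\sum_j\frac{\rho_j}8\,a_j\cos(Ne_j\cdot x)\,e_j^\perp+O(1/N).
\]
On $Q_j$ we have $e_j\cdot\gamma_\sigma>0$, so $\cos^2(Ne_j\cdot\gamma)\rightharpoonup1/2$ there as $N\to\infty$. We can therefore fix $\eta'$ small and then $N$ large so that, along $\gamma$,
\begin{equation}\label{xi}
|\xi\cdot\nu|\le\rho/2,\qquad|\xi\cdot\tau|\le\eta/2,\qquad\|\xi\cdot\nu\|\ge2c\|\rho\| .
\end{equation}

For each $t$, let $X(\cdot,t)$ be the flow of the autonomous field $\xi(\cdot,t)$ for the time $\ve\sin(t/\ve)$. This is an area preserving diffeomorphism of $\R^2$. It differs from the identity by $O(\ve)$ in $C^2$, and $X_t=\cos(t/\ve)\xi+O(\ve)$. Put $\gamma^\ve=X(\gamma,t)$. This is a regular family with the same area, and it equals $\gamma$ outside $\bigcup Q_j'$. Its normal velocity $V^\ve=(V\,D_xX\,\nu+X_t)\cdot\nu^\ve$ is continuous on $\Omega$. Moreover, uniformly as $\ve\to0$,
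\[
\gamma^\ve_t=\gamma_t+\cos(t/\ve)\,\xi+O(\ve),\qquad\nu^\ve=\nu+O(\ve),\qquad\kappa^\ve=\kappa+O(\ve).
\]
By \eqref{room}, the points $(V+a\rho/2,\kappa-\lambda)$ with $|a|\le1$ and $(\sigma,t)\in\bigcup Q_j'$ form a compact subset of $U$. So $\gamma^\ve$ is admissible for small $\ve$. The other assertions follow from \eqref{xi}, since $\cos(t/\ve)\rightharpoonup0$ and $\cos^2(t/\ve)\rightharpoonup1/2$.
\end{proof}

Choose a continuous function $0<\ve_0(t)\le t$ on $(0,T]$ with the following property. Every map within $\ve_0(t)$ of $\gamma^0(\cdot,t)$ in $C^2(I)$ is a positively oriented embedding whose curvature differs from $\kappa^0$ by at most $1$. Lemma \ref{lem:osc} gives admissible families $\gamma^1,\gamma^2,\dots$ with defects $\rho^j$ such that, for $\Delta_j=V^{j+1}-V^j$ and all $j\ge0$,
\begin{gather*}
\|\gamma^{j+1}-\gamma^j\|_{C^2(I)}\le2^{-j-1}\ve_0(t),\qquad|\gamma_t^{j+1}\cdot\tau^{j+1}-\gamma_t^j\cdot\tau^j|\le2^{-j},\\
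\|\Delta_j\|\ge c\|\rho^j\|,\qquad|\langle\Delta_j,\Delta_i\rangle|\le4^{-j}\quad(i<j).
\end{gather*}
Admissibility gives $|V^j-V^0|\le1+2\|\Phi\|_\infty$. Since $\|V^j-V^0\|^2=\sum_{i<j}\|\Delta_i\|^2+O(1)$, the series $\sum\|\Delta_i\|^2$ converges. Hence $V^j-V^0$ is a Cauchy sequence in $L^2(\Omega)$, and $\|\rho^j\|\to0$.

The derivatives $\gamma^j_t$ are locally bounded uniformly in $j$. So $\gamma^j$ converges to a regular family $\gamma$, which has constant area and initial curve $\Gamma_0$. It satisfies $(V,\kappa-\lambda)\in K$ almost everywhere in $\Omega$. The same holds outside $\Omega$, where $V$ and $\kappa$ have not changed. Thus $G(V)=\kappa-\lambda$ and $\int V\,ds=0$, which is \eqref{main}. This proves Theorem \ref{thm1}.\qed

\section{Non-existence of solutions in the borderline case}\label{sec:non}

The next result shows that \eqref{turn} is optimal. In particular, Lauer's theorems for curve shortening flow do not extend to \eqref{main}, and a Lipschitz parametrization of $\Gamma_0$ is not by itself enough for an embedded solution to exist.

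The idea is that a spiral of radius $R$ survives for a time of order $R^2$. During this time the area constraint closes gaps of order $R^2$ between its turns. We use spirals at infinitely many scales. A different construction with singular times accumulating at $t=0$ was given by Miura \cite{Mi} for mean curvature flow of surfaces.

\begin{theorem}\label{thm2}
For every bounded Lipschitz $\Phi$, including $\Phi\equiv0$, there is a Jordan curve $\Gamma_0$ of finite length with $\omega_{\Gamma_0}(d)\le C\sqrt d$, such that \eqref{main} has no solution with initial curve $\Gamma_0$ on any interval $(0,T]$.
\end{theorem}

We first extend Lemma \ref{lem:length} to arbitrary solutions. On a compact subinterval of $(0,T)$, the mollifications of a regular family in $(\sigma,t)$ are smooth embedded families. They converge in $C^2(I)$, uniformly in $t$. For them, $V-\kappa$ differs by a uniform $o(1)$ from the mollification of the original $V-\kappa$. So upper and lower bounds on $V-\kappa$ are preserved up to $o(1)$.

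\begin{corollary}\label{cor}
For any solution with initial curve $\Gamma_0$ and $(\Lambda+1)\sqrt t\le1/8$, the curve $\Gamma(t)$ lies within $2\sqrt t$ of $\Gamma_0$, and $L(t)\le10|\Gamma_0|+5\sqrt t$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{lem:length}(a,b) to the mollifications on $[t',t'+t]$, and let $t'\to0$. If $|\Gamma_0|<\infty$, use in (b) a division of $\Gamma_0$ into at most $2|\Gamma_0|/\sqrt t+1$ arcs of length at most $\sqrt t/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
\emph{The spiral.} Identify $\R^2$ with $\mathbb C$ and let $0<\ve\le1$. For $|\rho|\le1$ put $\varphi_\ve(\rho)=\operatorname{arsinh}(\ve^{-1}\tan\rho)$. Extend $\varphi_\ve$ continuously so that it is constant for $\rho\le-1$, linear with slope in $[0,2\pi]$ on $[1,2]$, and a constant in $2\pi\Z$ for $\rho\ge2$. Then $0\le\varphi_\ve'\le C/\ve$, and $\varphi_\ve'\le C$ for $|\rho|\ge1/2$. The total variation of $\varphi_\ve$ is at most $C\log(2/\ve)$. The twist map
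\[
\mathcal T_\ve(z)=z\exp\bigl(i\varphi_\ve(\log|z|)\bigr),\qquad\mathcal T_\ve(0)=0,
\]
is an odd $C/\ve$-Lipschitz homeomorphism. It preserves $|z|$ and is the identity for $|z|\ge8$.

Two points $x=\mathcal T_\ve(iy_1)$ and $x'=\mathcal T_\ve(iy_2)$ at distance $d$ are joined in $\mathcal T_\ve(i\R)$ by an arc of diameter at most $Cd/\ve$. Indeed, $||y_1|-|y_2||\le d$, which settles the case $y_1y_2\ge0$. Otherwise
\[
2|y_1|=|x-\mathcal T_\ve(-iy_1)|\le d+|x'-\mathcal T_\ve(-iy_1)|\le Cd/\ve,
\]
so the arc lies in a disc of radius $Cd/\ve$ about $0$.

The arc $\mathcal T_\ve([e^{-1},e])$ lies in the image of the right half-plane, and the point $\zeta_\ve=\mathcal T_\ve(-e^{-1})$ lies in the image of the left one. Near $\zeta_\ve$ and near the endpoints of the arc, $\mathcal T_\ve^{-1}$ is Lipschitz uniformly in $\ve$. So these three points are at distance at least $c_0$ from $\mathcal T_\ve(i\R)$, with an absolute constant $c_0\in(0,1)$.

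We move this arc by curve shortening flow. For curves $e^{\rho(\varphi,t)+i\varphi}$ this flow reads
\[
\rho_t=e^{-2\rho}\Bigl(\frac{\rho_{\varphi\varphi}}{1+\rho_\varphi^2}-1\Bigr),\qquad\rho(\varphi,0)=\arctan(\ve\sinh\varphi),\qquad\varphi\in\R .
\]
The data are bounded in $C^3(\R)$ uniformly in $\ve$. By local existence in H\"older spaces, there is a smooth solution on $\R\times[0,t_1]$ with $\rho,\rho_\varphi,\rho_{\varphi\varphi},\rho_t$ bounded, where $t_1$ and the bounds do not depend on $\ve$. The derivative $\rho_\varphi$ solves a linear homogeneous parabolic equation with bounded coefficients. The maximum principle gives $|\rho_\varphi|\le\ve e^{Ct}\cosh\varphi$, and so
\begin{equation}\label{gap}
|e^{\rho(\pi,t)}-e^{\rho(-\pi,t)}|\le C_0\ve\qquad(t\le t_1).
\end{equation}
Let $\Sigma_\ve(t)$ be the part $|\varphi|\le\varphi_\ve(1)$ of this curve, so that $\Sigma_\ve(0)=\mathcal T_\ve([e^{-1},e])$. Decrease $t_1$ so that $2\sqrt{t_1}\le c_0/4$, the endpoints of $\Sigma_\ve$ move by at most $c_0/4$, and $\rho$ changes by at most $1/2$.

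\emph{The initial curve.} Let $Q=(0,a)^2$, where $a=\pi/(60(1+\|\Phi\|_\infty))$. For $k\ge k_0$ put
\[
z_k=ia2^{-k},\qquad R_k=a2^{-k}/100,\qquad\ve_k=t_1R_k/(2C_0).
\]
The discs $B_k$ with centers $z_k$ and radii $16R_k$ are disjoint, and each meets $\partial Q$ in a diameter. Define a homeomorphism of the plane as $z_k+R_k\mathcal T_{\ve_k}((z-z_k)/R_k)$ in $B_k$ and as the identity elsewhere. Let $\Gamma_0$ be the image of $\partial Q$. For large $k_0$,
\[
|\Gamma_0|\le4a+C\sum_{k\ge k_0}R_k\log(2/\ve_k)\le5a .
\]

Take two points of $\Gamma_0$ at distance $d$. If both lie in one disc $B_k$, they are joined by an arc of diameter at most $C\min(R_k,d/\ve_k)\le C\sqrt{dR_k/\ve_k}\le C\sqrt d$.

Suppose they do not. In $B_k$, only points within $8R_k$ of $z_k$ are moved, and by at most $16R_k$. So each of our points is within $2d$ of its preimage, and the preimages are joined by an arc of $\partial Q$ of length at most $10d$. This arc is not contained in any $B_k$. If one of its points is moved in $B_k$, then $8R_k\le10d$. Its image therefore has diameter at most $50d$. Since $\Gamma_0$ is bounded, we conclude that $\omega_{\Gamma_0}(d)\le C\sqrt d$.

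\emph{The contradiction.} Suppose that a solution exists. For small $t$, Corollary \ref{cor} gives $L\le60a$, and hence
\begin{equation}\label{push}
V-\kappa\le2\|\Phi\|_\infty-2\pi/L\le-2 .
\end{equation}
Fix a large $k$ and put
\[
t_*=t_1R_k^2,\qquad\Sigma(t)=z_k+R_k\Sigma_{\ve_k}(t/R_k^2),\qquad\zeta=z_k+R_k\zeta_{\ve_k}.
\]
By Corollary \ref{cor}, for $t\le t_*$ the point $\zeta$ and the endpoints of $\Sigma(t)$ stay at distance at least $c_0R_k/2>2t_*$ from $\Gamma(t)$. At a sufficiently small time $t'>0$, the point $\zeta$ is outside $\Gamma(t')$, and $\Sigma(t')$ is inside it at distance greater than $t'$. Replace the solution on $[t',t_*]$ by a close mollification, for which $V-\kappa\le-3/2$ by \eqref{push}.

We claim that $\dist(\Sigma(t),\Gamma(t))>t$ on $[t',t_*]$. At a first time of equality, take nearest points $x\in\Gamma(t)$ and $y\in\Sigma(t)$. Then $y$ is not an endpoint, $y-x=t\nu(x)$, and the two tangents are parallel. The second variation of the distance gives $k_\Sigma(y)\cdot\nu(x)\ge\kappa(x)$, where $k_\Sigma$ is the curvature vector of $\Sigma$. So the time derivative of $|y-x|$ is $k_\Sigma\cdot\nu-V\ge3/2$. At a first time of equality it must be at most $1$. This proves the claim.

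At time $t_*$, the points $\varphi=\pm\pi$ of $\Sigma$ are at distance at most $C_0\ve_kR_k=t_*/2$, by \eqref{gap}. By the claim, the radial segment between them lies inside $\Gamma(t_*)$. Together with the arc $|\varphi|\le\pi$ it forms a loop inside $\Gamma(t_*)$. This loop winds once around $\zeta$, because $\rho>-1$ on it for large $k$. But $\zeta$ is outside $\Gamma(t_*)$, and the inside of a Jordan curve is simply connected. This is a contradiction.
\end{proof}

\begin{remark}
Our solutions are embedded by definition, as a cell boundary should be. Theorem \ref{thm2} makes no assertion about self-intersecting curves or weak solutions that change topology.
\end{remark}

\section{Uniqueness; comparison of the subcritical and supercritical regimes}\label{sec:uni}

Although $\beta_{cr}$ plays no role for existence, it is the threshold for uniqueness.

\begin{theorem}\label{thm3}
Let $\Phi$ be bounded and Lipschitz.
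\begin{enumerate}
\item[(i)] If $\esssup\Phi'<1$ and $\Gamma_0$ is a Lipschitz graph, then any two solutions with initial curve $\Gamma_0$ coincide as long as both exist.
\item[(ii)] If $\esssup\Phi'>1$, then there is a smooth embedded curve that is the initial curve of infinitely many solutions on every sufficiently short time interval.
\end{enumerate}
\end{theorem}

For part (i) we have $0<c\le G'\le C$. Hence $\lambda$ and $V$ are continuous for every solution. Let $\Gamma_0$ be the graph of $u_0$ in the coordinates $Y$, with $|(u_0)_\sigma|\le M$. We first show, by doubling variables as in \cite{IL}, that solutions remain graphs.

\begin{lemma}\label{lem:lip}
There is $T_1>0$ such that, for $t\le T_1$, every solution with initial curve $\Gamma_0$ is the graph of a function $u$ with $|u-u_0|\le C\sqrt t$ and $|u_\sigma|\le M+2$. The constants $T_1$ and $C$ depend only on $Y$, the distance from $\Gamma_0$ to the boundary of the tubular neighborhood, $M$, $\Lambda$, and the bounds on $G'$.
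\end{lemma}

\begin{proof}
By Corollary \ref{cor}, $\Gamma(t)$ lies in the band $|u-u_0(\sigma)|\le C\sqrt t$. Points above the band are inside $\Gamma(t)$, and points below it are outside. Lift $\sigma$ to $\R$ and fix $\eta>0$. For two points $(\sigma_i,u_i)$ of $\Gamma(t)$ put
\[
Z=u_1-u_2-(M+1+C_1t)\rho,\qquad\rho=\sqrt{(\sigma_1-\sigma_2)^2+\eta^2}.
\]
Here $C_1$ is chosen below, and $C_1T_1\le1$. Since $Z\le2C\sqrt t-\rho$, we have $Z<0$ for small $t$.

Suppose that $\max Z$ reaches zero for the first time at some $t\le T_1$. At the maximum $\rho\le2C\sqrt{T_1}$. The first point is the highest point of $\Gamma(t)$ on its vertical line, and the second is the lowest on its own. Near each of them the curve is a graph $u_i(\sigma,t)$ with the inside above it. The two slopes are equal and at most $M+2$ in absolute value. So the values of $S$ and $B$ at the two points differ by $O(\rho)$.

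For all real $\alpha_1,\alpha_2$, the second variation gives
\[
\alpha_1^2(u_1)_{\sigma\sigma}-\alpha_2^2(u_2)_{\sigma\sigma}\le(M+2)(\alpha_1-\alpha_2)^2/\rho .
\]
Let $k_i=(u_i)_{\sigma\sigma}/S_i^3$. Take $\alpha_1=(1\pm N\rho)^{1/2}S_1^{-3/2}$ and $\alpha_2=S_2^{-3/2}$, where $N$ is a large constant and $N\rho\le1/2$. This gives $k_1-k_2\le C_N\rho-N\rho|k_1|$. Since $G(V_1)-G(V_2)=k_1-k_2+O(\rho)$, we get $V_1-V_2\le C_N\rho-cN\rho|k_1|$. Therefore
\[
(u_1-u_2)_t=S_2(V_1-V_2)+(S_1-S_2)V_1\le C_N\rho+(C-cN)\rho|k_1| .
\]
Choose $N\ge C/c$, then $C_1>C_N$, and then $T_1$ small. We obtain $Z_t<0$, a contradiction. Letting $\eta\to0$ gives $|u_1-u_2|\le(M+2)|\sigma_1-\sigma_2|$ for all pairs of points.
\end{proof}

In particular the length is bounded near $t=0$. Integrating $\dot L=-\int\kappa V\,ds$ and using \eqref{force}, we find that every solution satisfies
\begin{equation}\label{L2}
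u_{\sigma\sigma}\in L^2(I\times(0,T_1)).
\end{equation}

\begin{lemma}\label{lem:good}
On a short time interval there is a solution with initial curve $\Gamma_0$ and $|u_{\sigma\sigma}|\le C/\sqrt t$.
\end{lemma}

\begin{proof}
In Steps 3 and 4 take for $\Gamma_0^n$ the graphs of mollifications of $u_0$, which satisfy $\omega_{\Gamma_0^n}(d)\le Cd$. Now $c\le g_n'\le C$ uniformly, so Lemma \ref{lem:lip} applies uniformly to the regularized solutions $u^n$. The slope $v=u^n_\sigma$ solves
\[
v_t=\bigl(a(\sigma,t,v,v_\sigma)\bigr)_\sigma,\qquad a(\sigma,t,v,q)=S\,g_n^{-1}\bigl(S^{-3}q+B-\lambda_n(t)\bigr),
\]
where $S$ and $B$ are evaluated at $(\sigma,u^n(\sigma,t),v)$. We have
\[
|v|\le C,\qquad C^{-1}\le a_q\le C,\qquad|a|+|a_v|+|a_\sigma|\le C(1+|q|).
\]
For a smooth solution of such an equation in $(-1,1)\times(0,1]$, these conditions bound $|v_\sigma(0,1)|$ in terms of $C$ alone \cite[Chapter V, \S3]{LSU}. They are preserved when $v$ is replaced by $v(\sigma_0+R\sigma,R^2t)$ with $R\le1$. Hence $|u^n_{\sigma\sigma}|\le C/\sqrt t$, and we let $n\to\infty$.
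\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
(i) Let $u$ be the solution of Lemma \ref{lem:good}, and let $\tilde u$ be any solution. Tildes mark the quantities belonging to $\tilde u$, and $\|\cdot\|_p$ is the norm of $L^p(I)$. Put
\[
w=\tilde u-u,\qquad\mu=\tilde\lambda-\lambda,\qquad b=1+|u_{\sigma\sigma}|,\qquad f=b\,(|w|+|w_\sigma|),\qquad y(t)=\int_0^t\mu^2 .
\]
The area constraint gives $\int_Iw\,d\sigma=0$. Since $|u_t|\le Cb$, \eqref{graph} gives
\begin{equation}\label{diff}
\tilde V-V=\frac{w_t}{\tilde S}+O(f),\qquad\tilde\kappa-\kappa=\frac{w_{\sigma\sigma}}{\tilde S^3}+O(f),\qquad a(\tilde V-V)=\tilde\kappa-\kappa-\mu,
\end{equation}
where now $a\in[c,C]$ is a difference quotient of $G$. Evaluating \eqref{diff} at a maximum of $|w|$, we get $\frac d{dt}\|w\|_\infty\le C|\mu|+Ct^{-1/2}\|w\|_\infty$. By Gr\"onwall's inequality and $|\mu|\le2\Lambda$,
\begin{equation}\label{sup}
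\|w(t)\|_\infty^2\le Ct\,y(t)\le Ct^2 .
\end{equation}
Multiplying the last equation of \eqref{diff} by $\tilde S^3$ and integrating over $I$ bounds $\mu$. The equation then bounds $w_{\sigma\sigma}$:
\begin{equation}\label{ell}
|\mu|+\|w_{\sigma\sigma}\|_2\le C(\|w_t\|_2+\|f\|_2).
\end{equation}

Consider the relative length
\[
\mathcal E=\tilde L-L+\int_I\kappa w\,d\sigma=\int_I(\tilde S-S-S_uw-S_pw_\sigma)\,d\sigma .
\]
Since $S_{pp}\ge c$ and $w$ has mean zero, $-C\|w\|_2^2\le\mathcal E\le C\|w_\sigma\|_2^2$. By \eqref{sup}, $\|w_\sigma\|_2^2\le Ct\|w_{\sigma\sigma}\|_2$. So \eqref{L2} shows that $\mathcal E\to0$ along a sequence $t\to0$.

Let $\kappa'$ be the linearization of the curvature operator at $u$. It is symmetric in $L^2(I)$, since $-\kappa$ is the first variation of length. Therefore
\[
\dot{\mathcal E}=-\int_I(\tilde\kappa-\kappa)w_t\,d\sigma-\int_I(\tilde\kappa-\kappa-\kappa'w)u_t\,d\sigma .
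\]
This is a direct computation for smooth functions, and it extends to ours by mollification. In the first integral $\mu$ drops out, because $\int_Iw_t\,d\sigma=0$. By \eqref{diff} this integral is at least $c\|w_t\|_2^2-C\|f\|_2^2$. By \eqref{graph} and Taylor's formula, the second integrand is $O(f|w_{\sigma\sigma}|+f^2)$. With \eqref{ell} we obtain
\[
\dot{\mathcal E}+c\bigl(\mu^2+\|w_{\sigma\sigma}\|_2^2\bigr)\le C\|f\|_2^2\le C\|b\|_4^2\|w_\sigma\|_4^2\le C\|b\|_4^2\|w\|_\infty\|w_{\sigma\sigma}\|_2 .
\]
The last step uses $\int w_\sigma^4=-3\int w\,w_\sigma^2w_{\sigma\sigma}$. By Young's inequality, \eqref{sup} and $b^2\le C/t$,
\[
\dot{\mathcal E}+c\mu^2\le C\|b\|_4^4\|w\|_\infty^2\le C\|b\|_2^2\,y .
\]
Integrate, and use $\mathcal E\ge-Cty$. This gives
\[
y(t)\le C\Bigl(t+\int_0^t\|b\|_2^2\,dt'\Bigr)y(t).
\]
By \eqref{L2} the factor in parentheses tends to zero with $t$. So $y=0$, and hence $w=0$, for small $t$. At any positive time a solution is a $C^2$ curve and thus again a Lipschitz graph. The argument can therefore be restarted at the end of any interval on which two solutions coincide. This proves (i).

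(ii) Here $G$ is not monotone, so $O\ne\emptyset$. Fix $z_0\in g(O)$, and take $R_0=1$ and $M=|z_0|+\Lambda$. Let $\Gamma_0$ be a smooth embedded curve that encloses a closed unit disc, with curvature greater than $M+1$ at one point and less than $-M-1$ at another. Let $\gamma^0$ be the family of Step 4, restricted to any short interval $(0,T]$.

Near the first point choose Cartesian coordinates in which $\Gamma_0$ is tangent to the $x_1$-axis at $0$, with the inside above. On $\Gamma_0$, the function $x_2-(M+1)x_1^2/2$ has a strict minimum at $0$ within a small box. For small $t$, its minimum over the part of $\gamma^0(I,t)$ in this box is attained near $0$. The points of the box below the minimum point are outside the curve. Hence $\kappa^0>M$ there. In the same way $\kappa^0<-M$ somewhere. By continuity $\kappa^0-\lambda$ takes the value $z_0$, so $\Omega\ne\emptyset$.

A solution produced in Step 5 has $(V,\kappa-\lambda)\in K$ almost everywhere, whereas for $\gamma^0$ this pair lies in $U$ on $\Omega$. So the two families of curves are different. By decreasing $\ve_0$ we obtain solutions arbitrarily close to $\gamma^0$. Infinitely many of them are therefore distinct.
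\end{proof}

\begin{remark}
The solutions of \cite{MBRZ} are graphs with bounded slope and $\tilde u_t,\tilde u_{\sigma\sigma}\in L^2$. The comparison with $u$ in part (i) applies to them as well. The only change is that \eqref{sup} is obtained from the maximum principle for $W^{2,1}_2$ solutions in one space dimension \cite[Chapter VII]{Li}. Thus they coincide with our solutions.
\end{remark}

\begin{remark}
We do not settle uniqueness when $\esssup\Phi'=1$, or in the subcritical regime for initial curves that satisfy \eqref{turn} but are not Lipschitz graphs.
\end{remark}

\end{document}
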